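\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\size}{\textnormal{size}}
\newcommand{\mc}{\textnormal{mc}}
\newcommand{\val}{\textnormal{val}}

\title{\textbf{Optimal Randomness in Private Circuits}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many random bits are needed to protect a Boolean circuit perfectly against $t$ probes. Our main result determines this number, up to a constant factor, for every fixed $t\ge 2$ and every Boolean function: with linear encoders and decoders, it is the logarithm of the circuit size of the function. We also prove a lower bound of order $t\log(2+n/t)$ for functions of $n$ bits, valid for every encoder that determines its input. It follows that the bound $O(t\log(ts))$ of Goyal, Ishai and Song for circuits of size $s$ has the optimal order whenever $s$ is polynomial in $n$ and $2\le t\le n^{1-\varepsilon}$.
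\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} private circuits, probing model, masking, randomness complexity, multiplicative complexity, Hilbert function}

\noindent{\small\textbf{\textit{MSC---}} 94A60, 68Q06, 05D05}

\section{Introduction}

Private circuits were introduced by Ishai, Sahai and Wagner~\cite{ISW} and are the standard model for masking countermeasures against side-channel attacks. Random bits are expensive to produce in hardware, and the question of how many are needed has been considered in \cite{IKL,BBP,FPS,CGZ,GIS}.

In this note we prove lower bounds for this question. A private circuit receives a randomized encoding of an input $x\in\F_2^n$ and returns an encoding of $f(x)$. It is \emph{$t$-private} if the joint distribution of any $t$ of its wires does not depend on $x$. As in~\cite{GIS}, we count all random bits, including those of the encoder.

The construction in~\cite{ISW} turns a circuit of size $s$ into a $t$-private one that uses $O(t^2s)$ random bits. The dependence on $s$ was made logarithmic by Ishai et al.~\cite{IKL}. Coron, Greuet and Zeitoun~\cite{CGZ} obtained $O(t^2\log(ts))$, and Goyal, Ishai and Song~\cite{GIS} obtained $O(t\log(ts))$. The lower bounds that we know of in the literature are linear in $t$ and do not grow with the circuit; see~\cite{BBP} for multiplication gadgets. For $t=1$ no growth is possible, since two random bits protect any circuit~\cite{FPS,GSD}.

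This leaves the problem of whether the factor $\log s$ is needed when $t\ge2$. It has two parts. The factor could be forced by the difficulty of the computation, and it could be forced by the number of input bits. We show that both happen.

After the preliminaries, we prove in Section~\ref{S-size} that a $2$-private circuit with $R$ random bits can be simulated with fewer than $2^R$ AND gates, however many gates it has. Hence, for fixed $t\ge2$, the optimal amount of randomness for $f$ has the order of the logarithm of the circuit size of $f$; see Corollary~\ref{C-class}. The closest earlier result is due to Kushilevitz, Ostrovsky and Ros\'en~\cite{KOR}, who characterized linear-size circuits by $1$-private multiparty protocols with a constant number of random bits. A related characterization for branching programs is given in~\cite{ANP}. In those results the number of parties or the structure of the protocol limits the computation. Here the size and shape of the private circuit are unrestricted.

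In Section~\ref{S-order} we let $t$ grow. We show that $2^R\ge\binom{n+j}{j}$ with $j=\lfloor t/2\rfloor$. This matches~\cite{GIS}, up to a constant factor in $R$, for polynomial-size circuits and $t\le n^{1-\varepsilon}$. The proof combines the positivity argument behind Rao's bound for orthogonal arrays~\cite{Rao} with a known bound on Hilbert functions~\cite{KS,BHL}. We close by describing the parameters for which a gap remains.

\section{Private Circuits}

Throughout, $n\ge1$, $f:\F_2^n\to\F_2$ is a Boolean function, and logarithms are to base $2$. A \textbf{circuit} is deterministic, and each of its gates computes an arbitrary function of two earlier nodes. We refer to its nodes, both inputs and gates, as \textbf{wires}. We write $\size(f)$ for the least number of wires in a circuit for $f$, so that $\size(f)\ge n$. The \textbf{multiplicative complexity} $\mc(g)$ of a map $g$ between binary spaces is the least number of AND gates needed to compute $g$ when XOR gates and constants are free. In particular, $\mc(g)=0$ if $g$ is affine.

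\begin{definition}
An \textbf{implementation} of $f$ with $R$ \textbf{random bits} is a triple $(I,C,O)$ consisting of an \textbf{encoder} $I:\F_2^n\times\F_2^R\to\F_2^\ell$, a circuit $C$ with $\ell$ inputs, and a \textbf{decoder} $O$, such that
\[
   O\big(C(I(x,\omega))\big)=f(x)\quad\text{for all }x\in\F_2^n,\ \omega\in\F_2^R .
\]
It is \textbf{$t$-private} if, for uniform $\omega$ and any set of at most $t$ wires of $C$, the joint distribution of these wires does not depend on $x$. It is \textbf{faithful} if $I(x,\omega)=I(x',\omega')$ implies $x=x'$. It is \textbf{linear} if $I$ and $O$ are $\F_2$-linear.
\end{definition}

Random gates inside $C$ are covered by this definition, as we may regard them as further outputs of $I$. Some restriction on $I$ is needed, for otherwise the encoder could simply output a sharing of $f(x)$. The usual requirement is that $I$ does not depend on the function being computed. Such an encoder is faithful, because it must also serve for the coordinate functions.

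\begin{notation}
Let $w_1,\ldots,w_S$ be the wires of $C$, listed so that every gate follows its predecessors. Let $w(x,\omega)\in\{0,1\}^S$ be the vector of their values, and set
\[
   Z_x=\{w(x,\omega)\mid\omega\in\F_2^R\},\qquad Z=\bigcup_{x\in\F_2^n}Z_x .
\]
For $Y\subseteq\{0,1\}^S$ we denote by $h_Y(j)$ the dimension of the space of functions $Y\to\R$ given by real polynomials of degree at most $j$.
\end{notation}

Our first result is the only place where the lower bounds use privacy.

\begin{lemma}\label{L-transfer}
Suppose the implementation is $t$-private and $2j\le t$. Then for every $x\in\F_2^n$,
\[
   h_Z(j)=h_{Z_x}(j)\le|Z_x|\le2^R .
\]
\end{lemma}

\begin{proof}
Let $P$ be a real polynomial of degree at most $j$ that vanishes on $Z_x$. Every monomial of $P^2$ involves at most $t$ wires. Therefore the expectation of $P(w(x',\omega))^2$ over $\omega$ does not depend on $x'$. It is zero for $x'=x$, so $P$ vanishes on every $Z_{x'}$. Thus restriction from $Z$ to $Z_x$ is injective on these polynomial functions, and it is clearly surjective.
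\end{proof}

We will compare our bounds with the best known construction.

\begin{theorem}[\cite{GIS}]\label{T-GIS}
Every function computed by a circuit of size $s$ has a $t$-private implementation with $O(t\log(ts))$ random bits, including those used by the encoder.
\end{theorem}

\section{Randomness and Circuit Size}\label{S-size}

In this section we show that a private circuit with little randomness can only compute an easy function. The precise statement is as follows.

\begin{theorem}\label{T-main}
Let $t\ge2$ and let $(I,C,O)$ be a $t$-private implementation of $f$ with $R$ random bits. Fix any $\omega_0\in\F_2^R$ and put $a=\mc(I(\cdot,\omega_0))+\mc(O)$. Then
\[
   \mc(f)\le2^R-1+a .
\]
If the implementation is faithful, then also $\size(f)\le4\,(2^R+a)^2$.
\end{theorem}

\begin{proof}
Let $W$ be the $0/1$ matrix with rows $(1,z_1,\ldots,z_S)$ for $z\in Z$. Its columns correspond to the constant $1$ and to the wires $w_1,\ldots,w_S$. Call a wire a \textbf{pivot} if its column is not an $\F_2$-linear combination of the columns to its left.

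\begin{claim}\label{cl1}
There are at most $2^R-1$ pivots.
\end{claim}

\begin{proof}
The rank of $W$ over $\R$ is $h_Z(1)$, which is at most $2^R$ by Lemma~\ref{L-transfer}. A minor of $W$ that is nonzero modulo $2$ is a nonzero integer, so the rank of $W$ over $\F_2$ is at most $2^R$ as well. The constant column and the pivot columns form a basis of the column space over $\F_2$.
\end{proof}

\begin{claim}\label{cl2}
There is a circuit with at most $2^R-1$ AND gates, and otherwise only XOR gates and constants, that maps $I(x,\omega)$ to $w(x,\omega)$ for all $x$ and $\omega$.
\end{claim}

\begin{proof}
We compute the wires in order. The input wires are given. A gate that is not a pivot agrees on all of $Z$ with a fixed affine combination of earlier wires, and so it costs no AND gate. A pivot gate with predecessors $u,v$ computes $\alpha+\beta u+\gamma v+\delta uv$ for some $\alpha,\beta,\gamma,\delta\in\F_2$, and so it costs at most one. Now apply Claim~\ref{cl1}.
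\end{proof}

Composing $I(\cdot,\omega_0)$, the circuit of Claim~\ref{cl2} and $O$ computes $f$. This proves the first inequality.

\begin{claim}\label{cl3}
If the implementation is faithful, then $n\le2^R-1$.
\end{claim}

\begin{proof}
The $2^n$ vectors $w(x,\omega_0)$ are distinct, and an element of $Z$ is determined by its pivot coordinates.
\end{proof}

Finally, put $M=\mc(f)$ and take a circuit for $f$ with $M$ AND gates. The $2M$ arguments of these gates and the output are affine forms in the $n$ inputs and the $M$ products. Each of these forms can be computed with at most $n+M$ gates. Hence
\[
   \size(f)\le n+M+(2M+1)(n+M)=2(M+1)(n+M).
\]
We have $M+1\le2^R+a$, and Claim~\ref{cl3} gives $n+M\le2(2^R+a)$. The second inequality follows.
\end{proof}

\begin{remark}
The detour through the real numbers is essential to the argument. An $\F_2$-linear relation that holds on one set $Z_x$ need not hold on the others, as the sum of all shares of an input bit shows. Real relations of low degree do carry over, and we keep from them only the bound on the rank. Note also that the theorem fails for $t=1$, by~\cite{FPS,GSD}.
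\end{remark}

To obtain a matching upper bound in the same class of implementations, we need a construction with linear encoder and decoder. The bound below has the same order as that of~\cite{CGZ}, and the use of several generators of bounded independence comes from~\cite{IKL,CGZ}. We include a short proof to make the encoder and decoder explicit.

\begin{proposition}\label{P-upper}
Let $t\ge1$ and $s=\size(f)$. Then $f$ has a faithful, linear, $t$-private implementation with $3t(2t+1)\lceil\log(17t^2s)\rceil$ random bits.
\end{proposition}

\begin{proof}
Take a circuit for $f$ with $s$ nodes, and write $\val(u)$ for the value of its node $u$ on input $x$. Put $m=2t+1$ and $T=(m+1)^2$. We use one label $u$ for every node $u$, and $T$ further labels $(g,1),\ldots,(g,T)$ for every gate $g$. The label $g$ is also written $(g,T+1)$. There are at most $17t^2s$ labels, so we can assign distinct elements $z_e$ of the field $K$ of order $2^{\lceil\log(17t^2s)\rceil}$ to the labels $e$.

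The randomness consists of $m$ \textbf{seeds} $p_1,\ldots,p_m$, which are independent uniform polynomials over $K$ of degree less than $3t$. Set
\[
   \mu_e^b=\operatorname{Tr}_{K/\F_2}\big(p_b(z_e)\big),\qquad \mu_e=\sum_{b=1}^m\mu_e^b,\qquad y_u=\val(u)+\mu_u,
\]
and let $\mu^b_{(g,0)}=0$. For fixed $b$, the bits $\mu_e^b$ belonging to any $3t$ labels are independent and uniform.

The encoder outputs the seeds and the bits $y_u$ for the input nodes $u$. It is linear and faithful. For each $b$, the circuit $C$ computes the bits $\mu_e^b$ and the sums $\mu^b_{(g,i-1)}+\mu^b_{(g,i)}$ from $p_b$ alone.

It then computes $y_g$ for each gate $g$ in turn. Let $u,v$ be the predecessors of $g$. Put $u_0=y_u$ and $u_b=\mu_u^b$ for $1\le b\le m$, so that $\val(u)=u_0+\cdots+u_m$, and define $v_0,\ldots,v_m$ in the same way. Expanding the gate gives
\[
   \val(g)=\tau_1+\cdots+\tau_T,
\]
where each $\tau_i$ is a function of one pair $(u_b,v_{b'})$ and is computed by a single gate. Write $P_i=\tau_1+\cdots+\tau_i$ and $P_0=0$. The circuit maintains a running sum, initially $0$, through rounds $i=1,\ldots,T+1$. In round $i$ it adds the bits $\mu^b_{(g,i-1)}+\mu^b_{(g,i)}$ for $b=1,\ldots,m$ one at a time, and then it adds $\tau_i$ if $i\le T$. After round $i\le T$ the sum is $P_i+\mu_{(g,i)}$, and after the last round it is $y_g$. For the output node $o$, the circuit returns $y_o,\mu_o^1,\ldots,\mu_o^m$, and the decoder adds these bits.

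It remains to prove privacy. Fix $t$ wires. For each of them we mark at most two seeds.
\begin{itemize}
\item For a wire computed from $p_b$ alone, mark $p_b$. For an input wire $y_u$, mark nothing.
\item For the wire $\tau_i$, or the running sum just after $\tau_i$ is added, mark the seeds whose bits are arguments of $\tau_i$.
\item For any other running sum in round $i$, mark the seeds whose bits are arguments of $\tau_{i-1}$, or nothing if $i=1$.
\end{itemize}
Since $m>2t$, some seed $p_c$ is unmarked. Fix the values of all other seeds, and define
\[
   A_u=\val(u)+\mu_u^c\quad\text{for nodes }u,\qquad
   A_{(g,i)}=P_{i-1}+\mu^c_{(g,i)}\quad\text{for }1\le i\le T+1 .
\]
The two definitions agree on the label $g=(g,T+1)$.

Up to a constant determined by the fixed seeds, $y_u$ equals $A_u$. Hence every $\tau_i$ considered in the marking is a function of $A_u$ and $A_v$. Again up to such a constant, a running sum in round $i$ equals
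\[
   A_{(g,i-1)}+\tau_{i-1},\qquad A_{(g,i)},\qquad\text{or}\qquad A_{(g,i)}+\tau_i,
\]
according as the bit with $b=c$ has not yet been added, has been added, or has been followed by $\tau_i$. For $i=1$ the first expression is to be read as $0$. The $t$ wires are therefore given by a function, independent of $x$, of the fixed seeds and of the $A_e$ with $e$ in a set $E$ of at most $3t$ labels. We may take $E$ to contain the predecessors of $g$ whenever it contains some $(g,i)$ with $i\le T$, and $E$ depends only on the chosen wires.

Now fix $x$. For a node $u$, the bit $A_u$ is $\mu_u^c$ plus a constant. For $i\le T$, the bit $A_{(g,i)}$ is $\mu^c_{(g,i)}$ plus a function of $\mu_u^c$ and $\mu_v^c$, where $u,v$ are the predecessors of $g$. So the map $(\mu_e^c)_{e\in E}\mapsto(A_e)_{e\in E}$ is a bijection, and $(A_e)_{e\in E}$ is uniform for every $x$ and every value of the other seeds. This proves privacy.
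\end{proof}

Let $\rho_t(f)$ be the least number of random bits in a faithful, linear, $t$-private implementation of $f$. We can now determine its order for every function.

\begin{corollary}[\textbf{Characterization of the Randomness Complexity}]\label{C-class}
Let $t\ge2$.
\begin{enumerate}
\item[(a)] For every $f$,
\[
   \tfrac12\log\size(f)-1\ \le\ \rho_t(f)\ \le\ 3t(2t+1)\big\lceil\log\big(17t^2\,\size(f)\big)\big\rceil .
\]
Hence $\rho_t(f)=\Theta(\log\size(f))$ for fixed $t$, as $\size(f)\to\infty$.
\item[(b)] For fixed $t$, a sequence of functions $f_n:\F_2^n\to\F_2$ has polynomial-size circuits if and only if $\rho_t(f_n)=O(\log n)$.
\item[(c)] For fixed $t$, almost all functions of $n$ bits have $\rho_t(f)=\Theta(n)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) combines Theorem~\ref{T-main}, in which now $a=0$, with Proposition~\ref{P-upper}. Part (b) is immediate from (a). Part (c) follows from (a) because $\log\size(f)=(1+o(1))n$ for almost all $f$~\cite{Sha}.
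\end{proof}

Linearity of $I$ and $O$ is only a convenience. Theorem~\ref{T-main} gives $2^R\ge\frac12\sqrt{\size(f)}-a$ for every faithful $2$-private implementation. In particular, (b) remains true if we allow arbitrary faithful encoders and decoders of polynomial size.

\section{Higher-Order Privacy}\label{S-order}

In this section $t$ is allowed to grow. The bound that we prove does not depend on $f$, and it places no restriction on the complexity of the encoder or the decoder.

\begin{theorem}\label{T-order}
Let $t\ge2$ and $j=\lfloor t/2\rfloor$. Every faithful $t$-private implementation of a function of $n$ bits with $R$ random bits satisfies
\[
   2^R\ge\sum_{i=0}^j\binom{n+j}{i}.
\]
In particular, $R\ge j\cdot\max\{1,\log(1+n/j)\}$.
\end{theorem}

We will use the following special case of the Kruskal--Katona theorem.

\begin{theorem}[\cite{Kru,Kat}]\label{T-KK}
Let $i'\le i\le m$. A family of sets that is closed under taking subsets and has at least $\binom{m}{i}$ members of size $i$ has at least $\binom{m}{i'}$ members of size $i'$.
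\end{theorem}

The next lemma is known; see~\cite{KS,BHL}. We give the proof by initial monomials for completeness.

\begin{lemma}\label{L-Hilbert}
If $Y\subseteq\{0,1\}^S$ and $|Y|\ge2^m$, then $h_Y(j)\ge\sum_{i=0}^j\binom{m}{i}$.
\end{lemma}

\begin{proof}
For $A\subseteq\{1,\ldots,S\}$ let $z_A=\prod_{i\in A}z_i$, viewed as a function on $Y$. Order the sets by size. Among sets of equal size, let $A<A'$ if the largest element of their symmetric difference lies in $A'$. Call $A$ \textbf{standard} if $z_A$ is not a real linear combination of functions $z_{A'}$ with $A'<A$. There are $|Y|$ standard sets, and $h_Y(j)$ of them have size at most $j$.

Subsets of standard sets are standard. Indeed, suppose $B\subseteq A$ and $z_B=\sum_{B'<B}c_{B'}z_{B'}$. Multiplying by $z_{A\setminus B}$ expresses $z_A$ in terms of the sets $B'\cup(A\setminus B)$. Each of these either has smaller size than $A$, or differs from $A$ exactly where $B'$ differs from $B$. In both cases it precedes $A$, so $A$ is not standard.

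Let $d_i$ be the number of standard sets of size $i$. If some standard set has at least $m$ elements, its subsets already give the bound. We may thus assume that $d_i=0$ for $i\ge m$. If $j\ge m$, then $h_Y(j)=|Y|\ge2^m$. If $j<m$ and $d_j\ge\binom mj$, the bound follows from Theorem~\ref{T-KK}. In the remaining case the same theorem gives $d_i<\binom mi$ for $j<i\le m$, and therefore
\[
   h_Y(j)=|Y|-\sum_{i>j}d_i\ge2^m-\sum_{i=j+1}^m\binom mi=\sum_{i=0}^j\binom mi .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-order}]
Put $h=h_Z(j)$. By faithfulness the $2^n$ sets $Z_x$ are disjoint, and by Lemma~\ref{L-transfer} each has at least $h$ elements. Hence
\begin{equation}\label{e-Z}
   |Z|\ge2^nh .
\end{equation}
Let $m=\lfloor\log|Z|\rfloor$, so that $2^m>|Z|/2\ge h$. If $m\le j$, then Lemma~\ref{L-Hilbert} gives $h\ge2^m$, a contradiction. Thus $m>j$, and the same lemma gives $h\ge2^j$. Now \eqref{e-Z} yields $|Z|\ge2^{n+j}$. A last application of Lemma~\ref{L-Hilbert}, together with Lemma~\ref{L-transfer}, shows that
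\[
   2^R\ge h\ge\sum_{i=0}^j\binom{n+j}{i}.
\]
This sum is at least $2^j$, and it is at least $\binom{n+j}{j}\ge(1+n/j)^j$.
\end{proof}

\begin{corollary}[\textbf{Optimality for Polynomial-Size Circuits}]\label{C-poly}
Fix $0<\varepsilon<1$ and $c\ge1$. Let $2\le t\le n^{1-\varepsilon}$ and let $f$ be a function of $n$ bits with $s=\size(f)\le n^c$. Then every faithful $t$-private implementation of $f$ uses at least
\[
   \frac{\varepsilon}{3(c+1)}\;t\log(ts)
\]
random bits. In this range the bound of Theorem~\ref{T-GIS} is therefore optimal up to a constant factor, for every such $f$.
\end{corollary}

\begin{proof}
We have $j\ge t/3$, $\log(1+n/j)\ge\varepsilon\log n$ and $\log(ts)\le(c+1)\log n$. Apply Theorem~\ref{T-order}.
\end{proof}

Theorem~\ref{T-order} only uses that the input is encoded. As a statement about encoders it can be nearly exact, as the next example shows.

\begin{example}
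For $t=2$ the theorem says that $2^R\ge n+2$. Suppose that $2^R\ge n+R+1$, and choose $n$ distinct linear forms $\lambda_1,\ldots,\lambda_n$ on $\F_2^R$, each involving at least two coordinates. The encoder
\[
   I(x,\omega)=\big(\omega,\ x_1+\lambda_1(\omega),\ \ldots,\ x_n+\lambda_n(\omega)\big)
\]
is faithful and linear, and any two of its output bits are independent and uniform. So about $\log n$ random bits suffice to encode $n$ bits against two probes. By Corollary~\ref{C-class}(c), computing a typical function of these bits requires order $n$ random bits. Thus the cost of the computation can be exponentially larger than the cost of the encoding, and Theorem~\ref{T-main} is not a consequence of Theorem~\ref{T-order}.
\end{example}

Our results give the order of the optimal randomness when $t\ge2$ is fixed, and when the circuit has polynomial size and $2\le t\le n^{1-\varepsilon}$. They do not give it in all other cases. For faithful linear implementations, the two theorems together yield the lower bound $\Omega(t\log(2+n/t)+\log s)$, where $s=\size(f)$. This can be smaller than $t\log(ts)$ when $t$ is close to or above $n$, or when $t$ is unbounded and $s$ is superpolynomial in $n$. The correct order in these ranges remains open.

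\end{document}
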